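\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ol}{\overline}
\newcommand{\cB}{\mathcal B}
\newcommand{\oB}{\overline{\mathcal B}}
\newcommand{\oT}{\overline{\Theta}}
\newcommand{\oG}{\overline{G}}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\opp}{\mathrm{opp}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Bor}{Bor}
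\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diam}{diam}

\title{Wonderful compactifications of Bruhat-Tits buildings in two variables and over non-local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an adjoint semisimple group over a non-archimedean field $k$. We construct a continuous equivariant injection of the product of two copies of the maximal compactified building of $G$ into the Berkovich space of the wonderful compactification. In the results of R\'emy, Thuillier and Werner and of Chanfi, only one of the two factors is compactified.

We then dispense with local compactness. For every $k$, fixing one variable in the building yields a homeomorphism onto the image. We describe the closure of this image, show that it is contractible and compute its dimension. For isotropic $G$, the image is closed if and only if $k$ is locally compact.
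\end{abstract}

\tableofcontents

\section*{Introduction}

Two compactifications are attached to an adjoint semisimple group $G$ over a non-archimedean field $k$. The first is the wonderful compactification $\oG$ of the group \cite{DCP,Str}, a smooth projective variety whose $(G\times G)$-orbits $X(\tau)$ correspond to the types $\tau$ of parabolic subgroups. The second is the maximal compactification $\oB(G,k)$ of the Bruhat-Tits building $\cB(G,k)$ \cite{Ber,Lan,RTW1}. It is the union of the buildings of the semisimple quotients $Q_{\sss}$ of the parabolic $k$-subgroups $Q$. Despite its name, it need not be compact when $k$ is not locally compact.

The link between the two is the relative position map $\Theta:\cB(G,k)\times\cB(G,k)\to G^{\an}$ of \cite{RTW1}. For split $G$, R\'emy, Thuillier and Werner \cite{RTW3} extended it to a map
$$\oT:\cB(G,k)\times\oB(G,k)\to\oG^{\an}$$
that respects the boundary strata and is injective in the second variable. When $k$ is locally compact, they deduced that $\oT(x,\cdot)$ identifies $\oB(G,k)$ with the closure of the building in $\oG^{\an}$. Chanfi \cite{Cha} proved the same statements for non-split groups. Later comparisons, with Martin compactifications \cite{RT} and for quasi-reductive groups \cite{Cha2}, also take place in the locally compact setting.

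Three questions remain. Can both variables go to infinity? Is $\oT(x,\cdot)$ a homeomorphism onto its image when no compactness argument is available? What is the closure of the building when $k$ is, say, $\mathbb C(\!(t)\!)$ or $\mathbb C_p$? This article answers them. Our only assumption is the functoriality of the building, which is already required in \cite{RTW1,Cha} and is spelled out in the notations below.

In the first section, we fix coordinates and introduce the \emph{cone topology} on $\oB(G,k)$. It extends the metric topology of the building, and it is the usual topology when $k$ is locally compact. Over other fields, it may differ both from the quotient topology of \cite{RTW1} and from the topology induced by the flag variety (Example \ref{ex:top}).

In the second section, we prove the following theorem, in which $\oB(G,k)$ carries the cone topology.

\begin{thmA}
Let $G$ be an adjoint semisimple group over a non-archimedean field $k$.
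\begin{enumerate}
\item The map $\Theta$ has a unique continuous extension
$$\oT:\oB(G,k)\times\oB(G,k)\to\oG^{\an}.$$
This extension is injective and $G(k)\times G(k)$-equivariant.
\item If $Q$ and $Q'$ are parabolic $k$-subgroups of types $\tau$ and $\tau'$, then $\oT$ maps $\cB(Q_{\sss},k)\times\cB(Q'_{\sss},k)$ into $X(\tau^{\opp}\cap\tau')^{\an}$.
\item The restrictions of $\oT$ to $\cB(G,k)\times\cB(G,k)$ and to $\{x\}\times\oB(G,k)$, for any $x\in\cB(G,k)$, are homeomorphisms onto their images.
\item If $k$ is locally compact, then $\oT$ is a homeomorphism onto the closure of the image of $\Theta$.
\end{enumerate}
\end{thmA}

Keeping the first variable in $\cB(G,k)$ gives back the comparison theorem of \cite{Cha}. In point 4, local compactness is needed even to get a homeomorphism onto the image (Example \ref{ex:sharp}).

In the third section, we study the closures
$$Y=\ol{\Theta(\cB(G,k)\times\cB(G,k))}\qquad\text{and}\qquad Y_x=\ol{\Theta(x,\cB(G,k))}$$
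in $\oG^{\an}$. Call an extension $K/k$ \emph{approximable} if, for every $m$, the image of $K^m$ in $\Aff^{m,\an}_k$ lies in the closure of $k^m$.

\begin{thmB}
Let $x\in\cB(G,k)$. Let $r$ be the $k$-rank of $G$ and $n$ the codimension of a minimal parabolic $k$-subgroup.
\begin{enumerate}
\item With $K$ ranging over the approximable extensions of $k$, we have
$$Y=\bigcup_K\pr_{K/k}\oT\big(\oB(G,K)\times\oB(G,K)\big),\qquad Y_x=\bigcup_K\pr_{K/k}\oT\big(x,\oB(G,K)\big).$$
Two points of these compactified buildings give the same point of $Y_x$ if and only if they become equal over a common extension. The space $Y_x$ is contractible.
\item Assume $r>0$. The image of $\oT$ is closed if and only if $k$ is locally compact, and the same holds for $\oT(x,\cdot)$.
\item The covering dimensions of $Y_x$ and $Y$ are given by
$$(\dim Y_x,\dim Y)=\begin{cases}(r,\ 2r)&\text{if the valuation of $k$ is discrete,}\\(r+n,\ r+2n)&\text{otherwise.}\end{cases}$$
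\end{enumerate}
\end{thmB}

Proposition \ref{prop:fields} lists the approximable extensions of the usual fields. Every extension of $\mathbb C_p$ is approximable, while for $\mathbb C(\!(t)\!)$ one gets the extensions with unchanged value group. Over $\mathbb C_p$, the space $Y$ has dimension $\dim G$, although the product of buildings that is dense in it has dimension $2r$.

Our starting point is the formula for $\Theta$ on an apartment given in \cite[Lemma 2.2]{RTW3}. We use it in families, following Berkovich's technique of multiplying by peaked points \cite[5.2, 6.1]{Ber}. The main step is Proposition \ref{prop:homotopy}: truncation of sectors extends continuously to a compact subset of the analytic space that contains the images of the buildings over all extensions at once. This compact set takes over the role of local compactness. Non-split groups are handled by remarking that all the relevant points are Galois-fixed.

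\subsection*{Notations}

\begin{itemize}
\setlength\itemsep{0em}
\item A non-archimedean field is complete and non-trivially valued. Extensions are isometric extensions of such fields, and $\pr$ denotes the corresponding projections of analytic spaces. We write $k^\circ$ for the valuation ring and $\tilde k$ for the residue field.
\item $G\neq1$ is an adjoint semisimple $k$-group, $S$ is a maximal split torus, and $P,P^-$ are opposite minimal parabolic subgroups containing $S$. Their unipotent radicals are $N,N^-$. Thus $r=\dim S$ and $n=\dim N$.
\item $A_S$ is the apartment of $S$. We abbreviate $\cB=\cB(G,k)$ and $\oB=\oB(G,k)$.
\item We use the functoriality assumption of \cite[1.3.4]{RTW1} in the following form. There are a finite Galois extension $l/k$ with group $\Gamma$, a split maximal torus $T\supset S_l$ of $G_l$, and a $G(k)$-equivariant isometric inclusion $\cB\subset\cB(G,l)^\Gamma$ under which $A_S$ is an affine subspace of the apartment $A$ of $T$, with direction $X_*(S)\otimes\RR$. This holds for instance if $G$ is split, or if $k$ is discretely valued with perfect residue field.
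\item $L$ and $L'$ always denote extensions of $l$.
\item $B=TU\subset P_l$ and $B^-=TU^-$ are opposite Borel subgroups. The roots, positive roots, simple roots and Weyl group are $\Phi,\Phi^+,\Delta,W$, and $w_0\in W$ is the longest element.
\item For $I\subset\Delta$, $P_I\supset B$ is the parabolic subgroup whose standard Levi factor $M_I$ has simple roots $I$. Its conjugates are said to be of type $I$, and $I^{\opp}=-w_0I$.
\item $E=\RR_{\ge0}^\Delta$. Products, inequalities and maxima $a\vee b$ in $E$ are taken coordinatewise, and $[a,b]=\{c:a\le c\le b\}$. The support of $a$ is $\{\alpha:a_\alpha\ne0\}$. For $\beta=\sum n_\alpha\alpha$ we write $a^\beta=\prod a_\alpha^{n_\alpha}$.
\end{itemize}

\section{Coordinates on the two compactifications}

This section gathers the known results on which we rely, then defines the cone topology.

\subsection{Points of Berkovich spaces}

Let $V$ be an $l$-variety. A point $v\in V(L)$ defines a point $[v]\in V^{\an}$. All points of $V^{\an}$ arise in this way, and $[v]=[v']$ if and only if $v$ and $v'$ become equal over a common extension.

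For $q\in V^{\an}$ and $\rho\in\RR_{\ge0}^m$, the rule
$$\sum_\nu f_\nu\xi^\nu\longmapsto\max_\nu|f_\nu|(q)\rho^\nu$$
defines a point $q\otimes\eta_\rho$ of $(V\times\Aff^m)^{\an}$, which depends continuously on $(q,\rho)$. When $V$ is a point, this is the Gauss point $\eta_\rho$ with radii $\rho$. If $q=[v]$, then $q\otimes\eta_\rho$ is the projection of the Gauss point of $\{v\}\times\Aff^m_L$.

If $V$ is a $k$-variety, then $V^{\an}=V_l^{\an}/\Gamma$ \cite[1.3]{Ber}. Consequently,
\begin{equation}\label{eq:galois}
\pr_{l/k}\text{ is a homeomorphism from }(V_l^{\an})^\Gamma\text{ onto a closed subset of }V^{\an}.
\end{equation}

\subsection{The split case}

\subsubsection*{The big cell}

Fix a pinning of $G_l$. It gives a Chevalley model, a special point $o\in A$ and coordinates $\xi_\beta$ on the root groups. The variety $\oG_l$ contains an open subset
$$\Omega=U^-\times\Aff^\Delta\times U,\qquad(u^-,z,u)=u^-zu,$$
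in which $T$ is embedded in $\Aff^\Delta$ by $z_\alpha(t)=\alpha(t)^{-1}$ \cite[Section 1]{RTW3}. The orbit $X(I)$ meets $\Omega$ along the locus where $z$ has support $I$. In particular $X(\Delta)=G_l$. Since $\Omega$ meets every orbit and $G(l)$ is Zariski-dense, the sets $g\Omega h^{-1}$ with $g,h\in G(l)$ cover $\oG_l$. The variety $\oG_l$ descends to $k$, and so does $X(I)$ when the type $I$ is Galois-stable \cite[Section 1]{Cha}.

We view $\Omega$ as an affine space with coordinates $(\xi_{-\beta},z_\alpha,\xi_\beta)$, for $\beta\in\Phi^+$ and $\alpha\in\Delta$. We order the root groups so that those of $N^-$ come first and those of $N$ come last. This gives a decomposition $\Omega=N^-_l\times\Omega_0\times N_l$.

\subsubsection*{The building}

We identify $A$ with $\RR_{>0}^\Delta\subset E$ in such a way that $t\cdot o=(|\alpha(t)|^{-1})_\alpha$ for $t\in T(L)$. For $\beta\in\Phi$, an element $u$ of the root group $U_\beta(L)$ then fixes $a\in A$ if and only if $|\xi_\beta(u)|a^\beta\le1$. We endow $\cB(G,L)$ with the invariant metric given on $A$ by
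$$d(a,a')=\max_{\beta\in\Phi}\log(a/a')^\beta.$$
It is bi-Lipschitz equivalent to the Euclidean metric.

We recall the constructions of \cite[Section 2]{RTW1}. Each $x\in\cB(G,L)$ determines an affinoid subgroup $G_x\subset G_L^{\an}$, whose points over any extension form the stabiliser of $x$. The Shilov boundary of $G_x$ is a single point $\vartheta(x)$. If $gx=y$ over some extension, then $\Theta(x,y)$ is the projection of $g\vartheta(x)=\vartheta(y)g$. We have $\Theta(hx,gy)=g\Theta(x,y)h^{-1}$. The image of $\vartheta(x)$ under the orbit map $G_L\to\Bor(G_L)$ of a Borel subgroup does not depend on that subgroup. This defines an equivariant injection $\cB(G,L)\to\Bor(G_L)^{\an}$, which we treat as an inclusion. All these maps are compatible with field extensions.

The set $\oB(G,L)$ is the union of the closures of the apartments in $\Bor(G_L)^{\an}$, and $\oB$ is defined in the same way over $k$. We shall use the following facts \cite[Section 3, Theorem 4.1, Propositions 4.5 and 4.20]{RTW1}.
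\begin{itemize}
\item[(B1)] The inclusion of $A$ extends to a continuous injection $E\to\Bor(G_L)^{\an}$, and $\oB(G,L)=G(L)\cdot E$.
\item[(B2)] The set $\oB(G,L)$ is the disjoint union of the strata $\cB(Q_{\sss},L)$. These are compatible with field extensions and with conjugation, and $Q(L)$ acts on its stratum through $Q_{\sss}(L)$. A point $a\in E$ with support $I$ is the point $(a_\alpha)_{\alpha\in I}$ of the standard apartment of the stratum of $P_I$.
\item[(B3)] Over $k$ as well as over $L$, a point of the building and a point of its compactification always lie in the closure of a common apartment.
\end{itemize}

Let $\dot w_0$ be a lift of $w_0$ fixing $o$. For $b\in E$, set
$$b^{-1}=\dot w_0\cdot(b_{-w_0\alpha})_{\alpha\in\Delta}\in\oB(G,l).$$
For $b\in A$, this is the coordinatewise inverse. If $b$ has support $J$, then $b^{-1}$ lies in a stratum of type $J^{\opp}$.

For $a,b\in E$, let $\gamma(a,b)\in\Omega_L^{\an}$ be the Gauss point with radii
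$$|\xi_{-\beta}|=a^\beta,\qquad|z_\alpha|=a_\alpha b_\alpha,\qquad|\xi_\beta|=b^\beta\qquad(\beta\in\Phi^+,\ \alpha\in\Delta).$$
It depends continuously on $(a,b)$. In this notation, \cite[Lemma 2.2]{RTW3} states that
\begin{equation}\label{eq:formula}
\Theta(b^{-1},a)=\gamma(a,b)\qquad\text{for all }a,b\in A.
\end{equation}

The next lemma reduces relations between boundary points to relations in the building.

\begin{lem}\label{lem:approx}
Let $a,a'\in E$ and $g\in G(L)$ satisfy $ga=a'$. Then $a$ and $a'$ have the same support $I$. Moreover, there are sequences $a_i\to a$ and $a'_i\to a'$ of points of $A$, whose coordinates indexed by $I$ are constant, such that $ga_i=a'_i$.
\end{lem}

\begin{proof}
By (B2), $g$ conjugates $P_I$ to a standard parabolic subgroup. Hence the supports agree and $g\in P_I(L)$. Write $g=mv$ with $m\in M_I(L)$ and $v$ in the unipotent radical.

The set $M_I(L)\cdot A$ is the extended building of $M_I$ \cite[7.6]{BT1}. It carries an action of $V=\{\lambda\in\RR_{>0}^\Delta:\lambda_\alpha=1\text{ for }\alpha\in I\}$ that commutes with $M_I(L)$ and is given on $A$ by multiplication. The quotient by $V$ is the building of $(P_I)_{\sss}$. Choose $c\in A$ above $a$. Then $c'=mc$ lies in the fibre above $a'$, which is contained in $A$.

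Let $\lambda_i\in V$ have coordinates $1/i$ outside $I$, and set $a_i=\lambda_ic$ and $a'_i=\lambda_ic'$. Then $ma_i=a_i'$. For each root $\beta$ of the unipotent radical we have $a_i^\beta\to0$, so $v$ fixes $a_i$ for large $i$.
\end{proof}

The relations $ga_i=a'_i$ persist over any extension $L'/L$ and pass to the limit. Thus $ga\mapsto ga$ is a well-defined map $\oB(G,L)\to\oB(G,L')$. It is a section of $\pr_{L'/L}$, and we treat it as an inclusion.

\subsection{Descent to the ground field}

Let $D\subset E$ be the set of all $c$ such that $c_\alpha$ depends only on $\alpha_{|S}$ and equals $1$ when $\alpha_{|S}$ is trivial. The non-trivial restrictions of the elements of $\Delta$ are the relative simple roots, so $D\simeq\RR_{\ge0}^r$. We call the $c_\alpha$ with $\alpha_{|S}$ non-trivial the \emph{free coordinates} of $c$, and we set $D^+=D\cap\RR_{>0}^\Delta$. For any $e\in A_S$, we have $A_S=eD^+$.

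The points of $\cB$ are $\Gamma$-fixed in $\Bor(G_l)^{\an}$. By \eqref{eq:galois}, closures of apartments may therefore be computed over $l$, and $\oB$ becomes a subset of $\oB(G,l)$. Given $e\in A_S$, there are a bounded set $C\subset G(k)$ and a compact set $D_1\subset D$ such that
\begin{equation}\label{eq:cover}
\oB=G(k)\cdot eD=C\cdot eD_1,\qquad\oB=G(k)\cdot(e^{-1}D)^{-1}=C\cdot(e^{-1}D_1)^{-1}.
\end{equation}
Indeed, the stabiliser of $e$ in $G(k)$ is bounded and acts transitively on the apartments containing $e$, whose closures cover $\oB$ by (B3). Moreover, $A_S$ is the union of finitely many sectors with tip $e$. The group $N_G(S)(k)$ moves each of them to a sector of the form $\{e'c:c\in D^+,c\le1\}$, and also to one of the form $\{e''c^{-1}:c\in D^+,c\le1\}$.

\subsection{Truncations and the cone topology}

Let $x\in\cB(G,L)$ and $y\in\oB(G,L)$. By (B3), we can write $x=ge$ and $y=ga$ with $g\in G(L)$, $e\in A$ and $a\in[0,e]$. For $0\le\eps\le1$, we set
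$$\pi_{x,\eps}(y)=g\cdot(a\vee\eps e).$$
This point is $y$ for $\eps=0$ and $x$ for $\eps=1$. It lies in $\cB(G,L)$ whenever $\eps>0$.

\begin{lem}\label{lem:trunc}
The point $\pi_{x,\eps}(y)$ does not depend on the choice of $(g,e,a)$. The maps $\pi_{x,\eps}$ commute with field extensions, and they preserve $\oB$ when $x\in\cB$.
\end{lem}

\begin{proof}
Let $\eps>0$, and suppose that $ge=e'$ and $ga=a'$ with $a\le e$ and $a'\le e'$. We must show that $g(a\vee\eps e)=a'\vee\eps e'$. Replacing $a,a'$ by the points $a_i,a'_i$ of Lemma \ref{lem:approx}, for large $i$, preserves the hypotheses and does not change the two truncations. So we may assume $a,a'\in A$.

By \cite[7.4.8]{BT1}, the set $A\cap g^{-1}A$ is an intersection of half-apartments, on which $g$ agrees with an affine map whose linear part is some $w\in W$. This set contains $a$ and $e$, hence $[a,e]$. The vectors $a/e$ and $w(a/e)=a'/e'$ lie in the same closed Weyl chamber. They are therefore equal, and $w$ is a product of simple reflections $s_\alpha$ with $a_\alpha=e_\alpha$. These reflections also fix $(a\vee\eps e)/e$, which proves the claim.

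Compatibility with extensions is now clear. If $x\in\cB$ and $y\in\oB$, then (B3) over $k$ allows us to take $g\in G(k)$, $e\in A_S$ and $a\in eD$. In that case $a\vee\eps e\in eD$.
\end{proof}

\begin{defn}
Let $x\in\cB(G,L)$. The \emph{cone topology centred at $x$} is the coarsest topology on $\oB(G,L)$ for which the maps $\pi_{x,\eps}$, $0<\eps\le1$, to the metric space $\cB(G,L)$ are continuous. For $x\in\cB$, the same definition gives a topology on $\oB$, which is the one induced from $\oB(G,l)$.
\end{defn}

This imitates the cone topology on the visual bordification of a CAT(0) space \cite[II.8]{BH}, with sectors in place of rays. For another construction of polyhedral compactifications from the geometry of the building alone, see \cite{Char}. Corollary \ref{cor:top} will show that the centre is irrelevant.

If $e\in A$ and $L$ is so large that $e\in T(L)\cdot o$, then $G_e(L)$ acts transitively on the sectors with tip $e$. By (B3), we then have
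\begin{equation}\label{eq:cartan}
\oB(G,L)=G_e(L)\cdot[0,e]=G_e(L)\cdot[0,e^{-1}]^{-1}.
\end{equation}

\section{The embedding in two variables}

We now prove Theorem A. We work over $l$ and its extensions, and return to $k$ in the last subsection.

\subsection{Construction of the map}

\subsubsection*{Definition and boundary strata}

\begin{prop}\label{prop:def}
There is a well-defined map $\oT_L:\oB(G,L)\times\oB(G,L)\to\oG_L^{\an}$ given by
$$\oT_L(hb^{-1},ga)=g\,\gamma(a,b)\,h^{-1}\qquad(g,h\in G(L),\ a,b\in E).$$
It extends $\Theta$, is equivariant and is compatible with field extensions. It maps the product of a stratum of type $\tau$ and a stratum of type $\tau'$ into $X(\tau^{\opp}\cap\tau')_L^{\an}$.
\end{prop}

\begin{proof}
Suppose that $ga=g'a'$ and $hb^{-1}=h'b'^{-1}$. By Lemma \ref{lem:approx}, the quadruple $(a,a',b,b')$ is a limit of quadruples of points of $A$ satisfying the same two relations. For these, \eqref{eq:formula} and the equivariance of $\Theta$ give
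$$g\gamma(a_i,b_i)h^{-1}=g'\gamma(a'_i,b'_i)h'^{-1}.$$
This equality passes to the limit, so $\oT_L$ is well defined. The next three properties can be read off the formula. If $a$ and $b$ have supports $I$ and $J$, then $z_\alpha$ is non-zero at $\gamma(a,b)$ exactly when $\alpha\in I\cap J$. This gives the last assertion.
\end{proof}

We shall let $g$ and $h$ vary in the analytic group. Define a continuous map
$$\Psi:(G_l\times G_l)^{\an}\times E\times E\to\oG_l^{\an}$$
by sending $(q,a,b)$ to the image of $q\otimes\gamma(a,b)$ under the morphism $(g,h,\omega)\mapsto g\omega h^{-1}$. For $g,h\in G(L)$, we have
\begin{equation}\label{eq:psi}
\Psi([g,h],a,b)=\pr_{L/l}\oT_L(hb^{-1},ga).
\end{equation}

\subsubsection*{Injectivity}

\begin{prop}\label{prop:inj}
The map $\oT_L$ is injective. Both components of its inverse are continuous as maps to $\Bor(G_L)^{\an}$.
\end{prop}

\begin{proof}
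Fix $g,h\in G(L)$. Define morphisms $\phi_1,\phi_2:g\Omega_Lh^{-1}\to\Bor(G_L)$ by sending $g(u^-,z,u)h^{-1}$ to $hu^{-1}\cdot B^-$ and to $gu^-\cdot B$ respectively. On the intersection of their domain with $G_L$, they are given by
$$\phi_1(\omega)=\omega^{-1}g\cdot B^-,\qquad\phi_2(\omega)=\omega h\cdot B.$$

Let $x,y\in\cB(G,L)$. By \eqref{eq:formula}, $\Theta(x,y)$ lies over the generic point of $G_L$, so $\phi_1$ and $\phi_2$ are defined there. Over a suitable extension we have $\Theta(x,y)=g_0\vartheta(x)=\vartheta(y)g_0$, and $\vartheta(x)$ is invariant under inversion. Since the inclusion of the building in the flag variety can be computed from any Borel subgroup, we obtain
$$\phi_1^{\an}(\oT_L(x,y))=x,\qquad\phi_2^{\an}(\oT_L(x,y))=y.$$
Taking limits along two apartments, we see that these equalities hold for all $x,y\in\oB(G,L)$ such that $\oT_L(x,y)$ lies in the open set $(g\Omega_Lh^{-1})^{\an}$. These open sets cover $\oG_L^{\an}$.
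\end{proof}

\subsection{Continuity}

We first consider the metric topology of the building.

\begin{lem}\label{lem:metric}
\begin{enumerate}
\item For $x,y\in\cB(G,l)$, there is a continuous function $\delta_{x,y}$ on $G_l^{\an}$ such that $\delta_{x,y}([g])=d(gx,y)$ for all $L$ and all $g\in G(L)$. It satisfies $\delta_{x,y}(\Theta(x,y'))=d(y,y')$.
\item For the metric topology, $\Theta:\cB(G,l)\times\cB(G,l)\to G_l^{\an}$ is a homeomorphism onto its image.
\end{enumerate}
\end{lem}

\begin{proof}
1. Translating on both sides by $G(l)$, we may assume $x,y\in A$. Let $(m_{ij})$ be the matrix of $\Ad$ in a basis of the Lie algebra of the Chevalley model made of weight vectors, with weights $\chi_i\in\Phi\cup\{0\}$. The Cartan decomposition gives $d(go,o)=\log\max|m_{ij}(g)|$. Enlarge $L$ so that $x=so$ and $y=to$ with $s,t\in T(L)$, and apply this to $t^{-1}gs$. We get
\begin{equation}\label{eq:dist}
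d(gx,y)=\log\max_{i,j}|m_{ij}(g)|\,y^{\chi_i}x^{-\chi_j},
\end{equation}
which is a continuous function of $[g]$.

By its definition, $\Theta(x',y')$ is one of the points $[g]$ with $gx'=y'$, and it maximises $|f|$ among these points for every $f\in l[G]$. So \eqref{eq:dist} yields
\begin{equation}\label{eq:max}
\delta_{x,y}(\Theta(x',y'))=\max\{d(gx,y):L/l,\ g\in G(L),\ gx'=y'\}.
\end{equation}
For $x'=x$, this is $d(y',y)$.

2. Let $f\in l[G]$ be non-zero. Its two-sided translates span a finite-dimensional space, so their restrictions to $U^-\times T\times U$ involve only finitely many Laurent monomials. By \eqref{eq:formula}, there is a finite set $F$ of integral linear forms, depending only on $f$, such that
\begin{equation}\label{eq:pl}
\log|f|(\Theta(hb^{-1},ga))=\max_{\ell\in F}\big(\log|c_\ell(g,h)|+\ell(\log a,\log b)\big)
\end{equation}
for all $g,h\in G(l)$ and $a,b\in A$, with coefficients $c_\ell(g,h)\in l$. Any two points of the building lie in a common apartment, so $\log|f|\circ\Theta$ is Lipschitz. Hence $\Theta$ is continuous.

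Conversely, set $\delta=\delta_{x,y}(\Theta(x',y'))$. Choose $L$ such that $x',y'\in G(L)\cdot o$, and $g\in G(L)$ with $gx'=y'$. Take an apartment containing $x$ and $x'$. The action of $W$ on it with origin $x'$ is realised by elements of $G_{x'}(L)$. By \eqref{eq:max}, we have $d(gwx,y)\le\delta$ for all $w\in W$, whence $d(wx,x)\le2\delta$. The barycentre of $Wx$ is $x'$, so
$$d(x,x')\le2\delta,\qquad d(y,y')\le d(y,gx)+d(gx,gx')\le3\delta.$$
As $\delta_{x,y}$ is continuous and vanishes at $\Theta(x,y)$, the inverse of $\Theta$ is continuous.
\end{proof}

\begin{prop}\label{prop:cont}
The map $\oT_l$ is continuous for the cone topology centred at any point of $\cB(G,l)$.
\end{prop}

\begin{proof}
By equivariance, we may assume that the centre is a point $e\in A$. Fix $L$ as in \eqref{eq:cartan}. Any $x,y\in\oB(G,l)$ can be written $x=hb^{-1}$ and $y=ga$, with $g,h\in G_e(L)$, $a\le e$ and $b\le e^{-1}$. Then
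$$\oT_l(\pi_{e,\eps}x,\pi_{e,\eps}y)=\Psi([g,h],\,a\vee\eps e,\,b\vee\eps e^{-1}).$$
The point $[g,h]$ lies in the affinoid domain $G_e\times G_e$, and $\Psi$ is uniformly continuous on the compact space $(G_e\times G_e)\times[0,e]\times[0,e^{-1}]$. Hence, as $\eps\to0$, the maps $\Theta\circ(\pi_{e,\eps}\times\pi_{e,\eps})$ converge to $\oT_l$ uniformly, for the unique uniform structure of the compact space $\oG_l^{\an}$. Each of them is continuous by Lemma \ref{lem:metric}.
\end{proof}

\subsection{Continuity of the inverse}

Fix $x\in\cB(G,l)$. For any $L$ and any $y\in\oB(G,L)$, set
$$\theta_x(y)=\pr_{L/l}\oT_L(x,y)\in\oG_l^{\an}.$$
Let $Z_x$ be the set of all these points.

\begin{lem}\label{lem:fibres}
Let $y\in\oB(G,L)$ and $y'\in\oB(G,L')$. Then $\theta_x(y)=\theta_x(y')$ if and only if $y$ and $y'$ become equal over a common extension of $L/l$ and $L'/l$.
\end{lem}

\begin{proof}
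The condition is sufficient by compatibility with extensions. For the converse, we may assume $x=e\in A$.

Let $\omega\in\oG(L'')$, with $L''/L$, be any point representing $\oT_L(e,y)\in\oG_L^{\an}$. Write $\omega\vartheta(e)$ for the image of $\vartheta(e)\in G_{L''}^{\an}$ under $h\mapsto\omega h$. We claim that
\begin{equation}\label{eq:recover}
\omega\vartheta(e)=\oT_{L''}(e,y).
\end{equation}
Write $y=ga$. Then $\omega=gu^-zu$, where
$$|\xi_{-\beta}(u^-)|=a^\beta,\qquad|z_\alpha|=a_\alpha/e_\alpha,\qquad|\xi_\beta(u)|=e^{-\beta}.$$
The element $u$ fixes $e$, so $u\vartheta(e)=\vartheta(e)=\gamma(e,e^{-1})$. Next, left multiplication by $z$ maps $U^-\times T\times U$ to $\Omega$: it multiplies the coordinate $\xi_{-\beta}$ by $z^\beta$, multiplies the toric coordinates by those of $z$, and preserves $\xi_\beta$. This is clear for $z\in T$, and follows by density for $z\in\Aff^\Delta$. Hence $z\gamma(e,e^{-1})=\gamma(a,e^{-1})$. Finally, $u^-$ fixes every $a'\in A$ with $a'\ge a$, so it fixes $a$. Thus $\omega\vartheta(e)=\oT_{L''}(e,gu^-a)=\oT_{L''}(e,y)$, as claimed.

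Now assume $\theta_e(y)=\theta_e(y')$. Representatives of $\oT_L(e,y)$ and $\oT_{L'}(e,y')$ define the same point of $\oG_l^{\an}$, so they become equal over a common extension $L''$. By \eqref{eq:recover}, we get $\oT_{L''}(e,y)=\oT_{L''}(e,y')$. Proposition \ref{prop:inj} shows that $y=y'$ over $L''$.
\end{proof}

\begin{prop}\label{prop:homotopy}
The set $Z_x$ is compact, and there is a continuous map $H:Z_x\times[0,1]\to Z_x$ such that
$$H(\theta_x(y),\eps)=\theta_x(\pi_{x,\eps}y)$$
for all $L$ and all $y\in\oB(G,L)$.
\end{prop}

\begin{proof}
The formula defines a map by Lemmas \ref{lem:trunc} and \ref{lem:fibres}. We may assume $x=e\in A$. By \eqref{eq:cartan} and \eqref{eq:psi}, $Z_e$ is the image of the compact space $G_e\times[0,e]$ under the continuous map $\psi([g],a)=\Psi([g,1],a,e^{-1})$. So $Z_e$ is compact, and $\psi\times\mathrm{id}_{[0,1]}$ is a quotient map. Continuity of $H$ then follows from the equality $H(\psi(q,a),\eps)=\psi(q,a\vee\eps e)$.
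\end{proof}

\begin{cor}\label{cor:top}
The cone topology on $\oB(G,l)$ does not depend on its centre, and it induces the metric topology on $\cB(G,l)$. For each $x\in\cB(G,l)$, the map $\oT_l(x,\cdot)$ is a homeomorphism onto its image.
\end{cor}

\begin{proof}
For $y,y'\in\oB(G,l)$ and $\eps>0$, Lemma \ref{lem:metric} gives
$$d(\pi_{x,\eps}y,\pi_{x,\eps}y')=\delta_{x,\pi_{x,\eps}y}\big(H(\oT_l(x,y'),\eps)\big).$$
The right-hand side is a continuous function of $\oT_l(x,y')$. Together with Proposition \ref{prop:cont}, this shows that $\oT_l(x,\cdot)$ is a homeomorphism onto its image for the cone topology centred at $x$.

The same map is continuous for the cone topology centred at any other point $x'$. That topology is therefore finer than the one centred at $x$, and by symmetry they agree. The assertion on the metric topology follows from Lemma \ref{lem:metric}.
\end{proof}

\subsection{Return to the ground field}

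\begin{proof}[Proof of Theorem A]
Let $\oT$ be the restriction of $\pr_{l/k}\circ\oT_l$ to $\oB\times\oB$. It extends $\Theta$ and is equivariant. Over $l$, the map $\Theta$ is canonical, hence $\Gamma$-equivariant, so it sends $\cB\times\cB$ to $\Gamma$-fixed points. By \eqref{eq:cover} and the density of $D^+$ in $D$, the same is true of $\oT_l$ on $\oB\times\oB$.

By \eqref{eq:galois}, the results obtained over $l$ now pass to $\oT$. Propositions \ref{prop:inj} and \ref{prop:cont} give injectivity and continuity, Proposition \ref{prop:def} gives point 2, and Lemma \ref{lem:metric} and Corollary \ref{cor:top} give point 3.

Let $e\in A_S$ and consider the maps
\begin{equation}\label{eq:three}
G(k)\times eD\longrightarrow\oB\longrightarrow\Bor(G)^{\an}.
\end{equation}
The first is continuous for the cone topology by Corollary \ref{cor:top}, because $\oT_l(e,ga)=\Psi([g,1],a,e^{-1})$. In particular $\cB$ is dense in $\oB$, which gives the uniqueness in point 1. The second map is continuous by Propositions \ref{prop:inj} and \ref{prop:cont}.

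If $k$ is locally compact, we may take $C$ compact in \eqref{eq:cover}. Then $\oB$ is compact for the quotient topology defined by the first map of \eqref{eq:three}. So this topology, the cone topology and the topology induced by $\Bor(G)^{\an}$ coincide. Point 4 follows, since $\oT$ is a continuous injection from a compact space to a Hausdorff space.
\end{proof}

\begin{ex}\label{ex:top}
Let $G=\mathrm{PGL}_2$ and $k=\mathbb C(\!(t)\!)$, and let $y_1,y_2,\dots$ be distinct neighbours of the vertex $o$. They converge to $o$ in $\Bor(G)^{\an}=\PP^{1,\an}$, but not in the cone topology. Now let $y'_i$ be the point of the edge $[o,y_i]$ at distance $d(o,y_i)/i$ from $o$. These points converge to $o$ in the cone topology. However, they form a closed set for the quotient topology, because an open subgroup of $G(k)$ fixes them all and each apartment contains at most two of them. Thus point 3 of Theorem A fails for both of the other topologies.
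\end{ex}

\section{The closure of the building}

This section is devoted to Theorem B. We begin with the closure of the set of rational points of a variety.

\subsection{Approximable extensions}

Approximability is a metric variant of the condition that $k$ be existentially closed in $K$. The arguments of this subsection are standard in that context; compare \cite{Gre,MB}.

\begin{lem}\label{lem:rational}
Let $V$ be a smooth $k$-variety. The closure of $V(k)$ in $V^{\an}$ is the set of points $[v]$ with $v\in V(K)$ and $K/k$ approximable. For such a $K$, the algebra $Kl=K\otimes_kl$ is a field and $S_K$ is a maximal split torus of $G_K$.
\end{lem}

\begin{proof}
Let $q$ lie in the closure of $V(k)$, and let $K$ be its completed residue field. If $f$ is a morphism from a Zariski neighbourhood of $q$ to $\Aff^m$, then $f^{\an}(q)$ lies in the closure of $k^m$. The values at $q$ of such morphisms are dense in $K^m$, so $K$ is approximable.

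Conversely, let $K$ be approximable and $v\in V(K)$. After shrinking, $V$ is defined in $\Aff^m$ by equations $f_1,\dots,f_s$, with an $s\times s$ Jacobian minor $J$ that does not vanish at $v$. Take a net $(v_i)$ in $k^m$ converging to $[v]$. It is eventually bounded, $f_j(v_i)\to0$, and $|J(v_i)|\to|J(v)|>0$. Hensel's lemma gives $v'_i\in V(k)$ with $v'_i-v_i\to0$. This net also converges to $[v]$.

In particular, a smooth $k$-variety with a $K$-point has a $k$-point. Applied to $\Spec l'$ for the subextensions $l'$ of $l/k$, this shows that $K$ and $l$ are linearly disjoint. Applied to the connected components of the variety $\Par(G)$ of parabolic subgroups, it shows that $G$ and $G_K$ have parabolic subgroups of the same types. Hence they have the same relative rank.
\end{proof}

\begin{prop}\label{prop:fields}
\begin{enumerate}
\item If $k$ is locally compact, its only approximable extension is $k$.
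\item If $k$ is algebraically closed, all its extensions are approximable.
\item Let $k$ be discretely valued with perfect residue field. Then $K/k$ is approximable if and only if $|K^\times|=|k^\times|$ and every $\tilde k$-scheme of finite type with a $\tilde K$-point has a $\tilde k$-point. The latter condition is automatic if $\tilde k$ is algebraically closed.
\end{enumerate}
\end{prop}

\begin{proof}
In the first case, $k$ is closed in $\Aff^{1,\an}$. In the second, $k^m$ is dense in $\Aff^{m,\an}$ \cite[2.1.15]{Ber}.

In the third case, let $\varpi$ be a uniformiser of $k$. Suppose that $K$ is approximable. Then $|K|=|k|$, since $|k|$ is closed in $\RR_{\ge0}$. Given polynomials $f_j$ over $k^\circ$, a common zero of their reductions in $\tilde K^m$ lifts to a point $v$ with $|v_i|<|\varpi|^{-1}$ and $|f_j(v)|<1$. These open conditions are then met by a point of $k^m$, whose reduction is a common zero in $\tilde k^m$.

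Conversely, assume the two conditions. We may replace $K$ by an extension with the same value group whose residue field is the perfect closure of $\tilde K$. The second condition is preserved, as one sees by applying a power of Frobenius to equations and solutions. Let $v\in K^m$, which we may assume integral after scaling, and let $f_1,\dots,f_s\in k^\circ[X_1,\dots,X_m]$. Consider the system of equations
$$f_j(X)=0\ \text{ if }f_j(v)=0,\qquad f_j(X)=\varpi^{n_j}X'_j,\ \ X'_jX''_j=1\ \text{ if }|f_j(v)|=|\varpi|^{n_j}.$$
It has a solution in $K^\circ$. For each $\nu\ge1$, its solutions in $K^\circ/\varpi^\nu$ and in $k^\circ/\varpi^\nu$ are the $\tilde K$-points and the $\tilde k$-points of a $\tilde k$-scheme of finite type, the Greenberg transform \cite{Gre}. So it has a solution in $k^\circ/\varpi^\nu$. For large $\nu$, a lift of this solution gives $w\in k^m$ such that every $|f_j(w)|$ is as close as we wish to $|f_j(v)|$.
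\end{proof}

\subsection{Points of the closure}

For approximable $K$, we set $\oB(G,K)=G(K)\cdot\oB\subset\oB(G,Kl)$, and we define $\oT$ over $K$ as $\pr_{Kl/K}\circ\oT_{Kl}$. Since $S_K$ is maximal split, this is the usual compactified building whenever functoriality is available for $K$. The definition spares us any further assumption on $K$.

By \eqref{eq:galois}, the closures $Y$ and $Y_x$ may be computed in $\oG_l^{\an}$, and we do so from now on. After translating by $G(k)$, we also assume that $x=e\in A_S$.

\begin{proof}[Proof of Theorem B, point 1]
Let $R$ be the closure of $G(k)\times G(k)$ in $(G_l\times G_l)^{\an}$. It consists of $\Gamma$-fixed points, so it is the full preimage of the corresponding closure in $(G\times G)^{\an}$. By Lemma \ref{lem:rational}, $R$ is the set of points $[g,h]$ with $g,h\in G(K)\subset G(Kl)$ and $K$ approximable. By \eqref{eq:cover} and \eqref{eq:psi}, the first formula therefore follows from the equality
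\begin{equation}\label{eq:Y}
Y=\Psi(R\times eD\times e^{-1}D).
\end{equation}
Now $\Theta(\cB\times\cB)$ is the image of the dense subset $G(k)^2\times eD^+\times e^{-1}D^+$, so the right-hand side is contained in $Y$. Conversely, by \eqref{eq:cover}, $\Theta(\cB\times\cB)$ lies in the image of the compact set $\ol{C\times C}\times eD_1\times e^{-1}D_1$, and hence so does $Y$. The same argument with $h=1$ and $b=e^{-1}$ gives the formula for $Y_x$.

The description of the fibres is Lemma \ref{lem:fibres}. Finally, $Y_x\subset Z_x$, and the maps $H(\cdot,\eps)$ of Proposition \ref{prop:homotopy} preserve $\oT_l(x,\oB)$ by Lemma \ref{lem:trunc}. They therefore preserve its closure $Y_x$. Since $H(\cdot,0)$ is the identity and $H(\cdot,1)$ is constant, $Y_x$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem B, point 2]
If $k$ is locally compact, both images are compact. Conversely, assume that one of them is closed. By point 2 of Theorem A, its intersection with $G^{\an}$ is $\Theta(\cB\times\cB)$ or $\Theta(x,\cB)$. Point 3 of that theorem then shows that $\Theta(x,\cdot)$ is a closed embedding of $\cB$ in $G^{\an}$. It maps each ball into a set $\{\delta_{x,x}\le\mathrm{const}\}$, which is compact by \eqref{eq:dist}, because $\Ad$ is a closed immersion into a special linear group. So the closed balls of $\cB$ are compact.

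Suppose that $k$ is not locally compact. Then $k^\circ$ is not totally bounded, so there are $\kappa>0$ and a sequence $(t_\nu)$ in $k^\circ$ with $|t_\mu-t_\nu|\ge\kappa$ for $\mu\ne\nu$. As $r>0$, the split unipotent group $N^-$ contains a closed subgroup $u:\mathbb G_a\to N^-$. The parameter $t$ is a polynomial without constant term in the entries $m_{ij}(u(t))$, $i\neq j$. Hence there is $\kappa'>0$ such that one of these entries has absolute value at least $\kappa'$ whenever $|t|\ge\kappa$.

For every non-zero entry with $i\ne j$, the weight $\chi_i-\chi_j$ is a non-empty sum of roots of $N^-$. So $y^{\chi_i-\chi_j}$ is arbitrarily large if $y=ec$ and the free coordinates of $c\in D^+$ are small. By \eqref{eq:dist}, we can choose $y\in A_S$ such that $d(u(t)y,y)\ge1$ whenever $|t|\ge\kappa$. The sequence $(u(t_\nu)y)$ is then bounded and has no convergent subsequence, a contradiction.
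\end{proof}

\begin{ex}
Let $G=\mathrm{PGL}_2$ with $k$ algebraically closed. A point of $\oB(G,K)$ is the Gauss point of a disc of $\PP^1_K$ with rational centre and chordal radius $a\in[0,1]$. Let $q\in\PP^{1,\an}_k$ be its projection. Any representative of the Gauss point is a centre of the disc, so two discs become equal over a common extension exactly when they give the same pair $(q,a)$. The points of $Y_o$ thus correspond to the pairs $(q,a)$ with $0\le a\le\diam(q)$. The compactified tree itself only gives pairs with $a=\diam(q)$.
\end{ex}

\subsection{Dimension of the closure}

We use two facts on covering dimension \cite[Chapter 3]{Eng}. A compact Hausdorff space has dimension at most $s$ if it is a countable union of closed subsets of dimension at most $s$. The same holds if it is an inverse limit of compact Hausdorff spaces of dimension at most $s$. The next lemma combines them with the description of analytic spaces as limits of tropicalisations, as in \cite{Pay}.

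\begin{lem}\label{lem:dim}
Let $\Sigma\subset\oG_l^{\an}$ be a set of points lying over the generic point. Assume that, for every finite family $f_1,\dots,f_m$ of non-zero rational functions, the image of $\Sigma$ under $(\log|f_j|)_j$ lies in a locally finite union of affine subspaces of $\RR^m$ of dimension at most $s$. Then $\dim\ol\Sigma\le s$.
\end{lem}

\begin{proof}
The space $\ol\Sigma$ is a finite union of compact sets $Z$, each contained in $V^{\an}$ for some affine open $V\subset\oG_l$. Such a $Z$ is the inverse limit of its images $Z_f\subset\RR_{\ge0}^m$ under the maps $(|f_j|)_j$, where $f$ runs over the finite families of non-zero elements of $l[V]$. It is thus enough to show that $\dim Z_f\le s$.

For $J\subset\{1,\dots,m\}$, the points of $Z_f$ with support $J$ form a $\sigma$-compact set. The logarithm embeds this set in the closure of the image of $\Sigma$ under $(\log|f_j|)_{j\in J}$. By assumption, that closure has dimension at most $s$. So $Z_f$ is a countable union of compact sets of dimension at most $s$.
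\end{proof}

We apply this to $\Sigma=\Theta(\cB\times\cB)$ and $\Sigma=\Theta(e,\cB)$. The next two propositions prove point 3 of Theorem B.

\subsubsection*{Discrete valuations}

\begin{prop}
If $|k^\times|$ is discrete, then $\dim Y_x=r$ and $\dim Y=2r$.
\end{prop}

\begin{proof}
The lower bounds hold because $Y_x$ and $Y$ contain copies of $A_S$ and $A_S\times A_S$.

Let $\Lambda=\log|l^\times|$, a discrete subgroup of $\RR$. A point of $\cB\times\cB$ has the form $(hb^{-1},ga)$ with $g,h\in G(k)$ and $a,b^{-1}\in A_S$. Given non-zero rational functions $f_1,\dots,f_m$, apply \eqref{eq:pl} to their numerators and denominators. The vector $(\log|f_j|)_j$ then lies in one of finitely many sets $\Lambda^m+V$, where $V$ is the image of $A_S\times A_S$ under an integral linear map in logarithmic coordinates. The direction of $V$ is rational, so $\Lambda^m+V$ is a locally finite union of translates of $V$. We have $\dim V\le2r$. If we fix $h=1$ and $b=e^{-1}$, we get subspaces of dimension at most $r$. Lemma \ref{lem:dim} concludes.
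\end{proof}

\subsubsection*{Dense valuations}

We need the theorem of Bieri and Groves \cite{BG}. If $f_1,\dots,f_m$ are non-zero rational functions on an integral $l$-variety $V$, then the values of $(\log|f_j|)_j$ at the points of $V^{\an}$ over the generic point lie in a finite union of polyhedra of dimension at most $\dim V$.

\begin{prop}\label{prop:dense}
If $|k^\times|$ is dense in $\RR_{>0}$, then $\dim Y_x=r+n$ and $\dim Y=r+2n$.
\end{prop}

\begin{proof}
\emph{Upper bounds.} By the Iwasawa decomposition, $\cB=N(k)\cdot A_S=N^-(k)\cdot A_S$. So a point of $\Theta(\cB\times\cB)$ has the form $u\gamma(a,b)v^{-1}$, with $u\in N^-(k)$, $v\in N(k)$, $a\in eD^+$ and $b\in e^{-1}D^+$. The elements $u$ and $v$ only act on the outer factors of $\Omega=N_l^-\times\Omega_0\times N_l$. This point is therefore $q\otimes\eta_\rho$, where $q\in(N^-\times N)_l^{\an}$ lies over the generic point and $\rho$ is the family of radii of $\gamma(a,b)$ on $\Omega_0$.

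These radii are the $a_\alpha b_\alpha$, together with the $a^\beta$ and $b^\beta$ for the positive roots $\beta$ that are trivial on $S$. The latter are constant, and $ab\in D^+$. Hence $\log\rho$ ranges over an affine space of dimension $r$.

Write a non-zero polynomial on $\Omega$ as $f=\sum f_\nu\xi^\nu$, where $\xi$ denotes the coordinates of $\Omega_0$ and $f_\nu\in l[N^-\times N]$. Then
$$\log|f|(q\otimes\eta_\rho)=\log|f_\nu|(q)+\nu\cdot\log\rho$$
for one of the finitely many $\nu$ with $f_\nu\neq0$. Given finitely many non-zero rational functions, apply the theorem of Bieri and Groves to all the non-zero coefficients $f_\nu$ of their numerators and denominators. The image of $\Theta(\cB\times\cB)$ then lies in a finite union of affine subspaces of dimension at most $2n+r$, and Lemma \ref{lem:dim} gives $\dim Y\le2n+r$.

For $Y_x$, we have $v=1$ and $b=e^{-1}$. The radii on $N$ are constant, so we may group this factor with $\Omega_0$ and take $q\in(N_l^-)^{\an}$. This gives $\dim Y_x\le n+r$.

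\emph{Lower bounds.} The groups $N^\pm$ are split unipotent, so there is an isomorphism of $k$-varieties $\zeta=(\zeta_i):N^-\times N\to\Aff^{2n}$. For $s\in[1,2]^{2n}$, let $\eta_s\in(N^-\times N)_l^{\an}$ be the Gauss point with radii $s$ in these coordinates.

This point lies in the closure of the set of $k$-points. Indeed, given finitely many polynomials over $l$, there is $s'\in|k^\times|^{2n}$ arbitrarily close to $s$ at which the non-zero terms of each polynomial have pairwise distinct absolute values. These polynomials then have the same absolute values at $\eta_{s'}$ as at any $k$-point with $|\zeta_i|=s'_i$.

Hence $\eta_s\in R$. By \eqref{eq:Y}, for all $c,c'\in D^+$, the point
$$p=\Psi(\eta_s,ec,e^{-1}c')\in\Omega^{\an}$$
lies in $Y$. It satisfies $|z_\alpha|(p)=c_\alpha c'_\alpha$. For $\omega=(\omega^-,\omega_0,\omega^+)\in\Omega$, set $\zeta'_i(\omega)=\zeta_i(\omega^-,(\omega^+)^{-1})$. For $(u,v)\in N^-\times N$, the difference
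$$\zeta'_i(u\omega v^{-1})-\zeta_i(u,v)=\zeta_i(u\omega^-,v(\omega^+)^{-1})-\zeta_i(u,v)$$
is a polynomial in $\zeta(u,v)$ and in the coordinates of $\omega^\pm$, which vanishes when $\omega^\pm=1$. The radii of $\gamma(ec,e^{-1}c')$ on $N^-$ and $N$ tend to $0$ with the free coordinates of $c$ and $c'$. When these are small enough, the difference has absolute value less than $1$ for every $s$, and therefore $|\zeta'_i|(p)=s_i$.

Fixing such a $c'$, we obtain a continuous injection $(s,c)\mapsto p$ of a cube of dimension $2n+r$ into $Y$. The same construction with $N^-$ alone and $c'=1$ gives a cube of dimension $n+r$ in $Y_x$.
\end{proof}

\begin{ex}\label{ex:sharp}
Let $G$ be split, and assume that $k$ is not locally compact. Then $\oT$ is not a homeomorphism from $\oB\times\oB$ onto its image.

To see this, let $x$ be the boundary point $b^{-1}$ with $b=0$. For $u\in U^-(k)$, the point $\oT(x,u\cdot0)$ is the rational point $(u,0,1)$ of $\Omega$. On the other hand, $\oT(x,o)=\gamma(1,0)$ is the Gauss point of $U^-\times\{0\}\times\{1\}$ with radii $1$. It lies in the closure of these rational points. If the valuation is dense, this was shown in the proof of Proposition \ref{prop:dense}. Otherwise $\tilde k$ is infinite, and one uses integral points whose reductions avoid a given hypersurface. Yet $o$ is not in the closure of the boundary points $u\cdot0$, since $\cB=\oT(o,\cdot)^{-1}(G^{\an})$ is open in $\oB$.
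\end{ex}

\end{document}
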